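\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}{Notation}[section]
\numberwithin{equation}{section}

\title{Uniqueness and multiplicity of positive solutions to nonlinear scalar field equations with general nonlinearities of at most Sobolev critical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d\ge4$, and let $f>0$ be any nonlinearity such that $f(u)/u^{(d+2)/(d-2)}$ is nonincreasing. We show that the linearization at every positive radial Dirichlet solution of $-\Delta u=f(u)$, in a ball or an annulus, has a positive second radial eigenvalue. The exponent and the dimension are both optimal. Consequently, there is at most one such solution if $f$ is superlinear, and there are at most two if $f$ is strictly convex. This extends the uniqueness theorem of Ni and Nussbaum from the exponent $d/(d-2)$ to the Sobolev exponent. We also show that a positive frequency changes the answer: for $d\ge7$, there are superlinear $g$ in the same class for which $-\Delta u+\omega u=g(u)$ has infinitely many positive radial solutions in $H^1(\mathbb R^d)$ for every small $\omega>0$.
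\end{abstract}

\tableofcontents

\section{Introduction}

Our subject is the number of positive solutions to
\begin{equation}\label{sf}
-\Delta u+\omega u-g(u)=0\quad\mbox{in }\Omega,
\end{equation}
where $\omega\in\mathbb R$, $d\ge3$, $\Omega$ is $\mathbb R^d$, a ball or an annulus, and $u$ vanishes on the boundary or at infinity.

The starting point is the paper \cite{AM} of Akahori and Murata. For $\Omega=\mathbb R^d$ and $g(u)=u^p+u^{\frac{d+2}{d-2}}$, they proved that the ground state is unique at high frequencies when $d=3$, $3<p<5$ or $d=4$, $1<p<3$. The case $d\ge5$ is due to \cite{AIIKN}, and in these dimensions uniqueness is now known at all frequencies \cite{LLSZ,SZ}. Such results depend on the particular form of $g$. We ask whether the growth conditions
\begin{equation}\label{growth}
g(u)<ug'(u)\le\frac{d+2}{d-2}\,g(u)\quad\mbox{for all }u>0,
\end{equation}
which all these nonlinearities satisfy, suffice for uniqueness.

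We find that the answer depends on the sign of $\omega$. If $\omega\le0$, then $f(u):=g(u)-\omega u$ is positive and inherits \eqref{growth}, and we are led to the classical problem
\begin{equation}\label{dp}
-\Delta u=f(u)\quad\mbox{in }\Omega,\qquad u=0\quad\mbox{on }\partial\Omega.
\end{equation}
Here the answer is affirmative exactly when $d\ge4$. For $\omega>0$, even finiteness can fail.

The statements use the following symbols and terms.

\begin{notation}
\begin{enumerate}
\item For $p>1$, $\mathcal F_p$ is the set of $f\in C([0,\infty))\cap C^1((0,\infty))$ with $f'\in L^1(0,1)$ such that
\[
f(u)>0,\qquad uf'(u)\le pf(u)\qquad\mbox{for all }u>0.
\]
\item We put $m_d:=\max_{0\le x\le1}x(d-1-x^2)$. Thus $m_d=d-2$ for $d\ge4$, and $m_3=4\sqrt6/9$. We also put
\begin{equation}\label{pd}
p_d:=1+\frac4{m_d}=
\begin{cases}
\dfrac{d+2}{d-2}&\mbox{if }d\ge4,\\[8pt]
1+\dfrac{3\sqrt6}2=4.67\ldots&\mbox{if }d=3.
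\end{cases}
\end{equation}
\end{enumerate}
\end{notation}

\begin{definition}
\begin{enumerate}
\item In \eqref{dp}, $\Omega$ is an annulus $\{a<|x|<b\}$ with $0<a<b<\infty$, or a ball $\{|x|<b\}$, in which case we set $a=0$. Solutions are taken in $C^2(\overline\Omega)$.
\item The linearized operator at a positive radial solution $u$ is $L:=-\Delta-f'(u)$ with the Dirichlet condition. Its eigenvalues on radial functions are denoted by $\mu_1(u)<\mu_2(u)<\cdots$.
\end{enumerate}
\end{definition}

In a ball, every positive solution is radial if, for instance, $f\in C^1([0,\infty))$ or $f$ is nondecreasing \cite{GNN}. The earlier result closest to ours is the following.

\begin{proposition}[Ni and Nussbaum \cite{NN}]
Let $f\in C^1([0,\infty))$ satisfy $0<f(u)<uf'(u)\le\frac d{d-2}f(u)$ for $u>0$. Then \eqref{dp} has at most one positive radial solution.
\end{proposition}

Our main theorem requires no lower bound on $uf'/f$, and no monotonicity or convexity of $f$.

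\begin{theorem}\label{morse}
Let $d\ge3$, and let $u$ be a positive radial solution to \eqref{dp}.
\begin{enumerate}
\item If $f\in\mathcal F_{p_d}$, then $\mu_2(u)>0$.
\item If $d=3$ and $f\in\mathcal F_5$, then $\mu_3(u)>0$.
\end{enumerate}
If $\Omega$ is a ball, these statements also hold for the eigenvalues of $L$ on all of $L^2(\Omega)$, counted with multiplicity.
\end{theorem}

It has the following consequences.

\begin{theorem}\label{unique}
Let $d\ge3$, $f\in\mathcal F_{p_d}$, and $uf'(u)>f(u)$ for all $u>0$. Then \eqref{dp} has at most one positive radial solution. It satisfies $\mu_1(u)<0<\mu_2(u)$, and in a ball $L$ has trivial kernel.
\end{theorem}

\begin{theorem}\label{two}
Let $d\ge3$ and $f\in\mathcal F_{p_d}$. Assume that, for some $\theta\ge0$,\begin{equation}\label{conv}
u^{-\theta}\{uf'(u)-f(u)\}\mbox{ is strictly increasing on }(0,\infty).
\end{equation}
\begin{enumerate}
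\item Problem \eqref{dp} has at most two positive radial solutions.
\item Assume also that $\Omega$ is a ball and that $f(u)/u\to\infty$ both as $u\to0$ and as $u\to\infty$. Then there is $\lambda_*\in(0,\infty)$ such that \eqref{dp}, with $f$ replaced by $\lambda f$, has exactly two positive radial solutions for $0<\lambda<\lambda_*$, exactly one for $\lambda=\lambda_*$, and none for $\lambda>\lambda_*$.
\end{enumerate}
\end{theorem}

Condition \eqref{conv} with $\theta=0$ is strict convexity. With $\theta=1$, it holds for every nonlinear finite sum $\sum_ja_ju^{q_j}$ with $a_j>0$ and $q_j\ge0$.

\begin{remark}
\begin{enumerate}
\item The earlier results beyond the exponent $d/(d-2)$ that we know of require additional structure. The case $\lambda u+u^p$ in a ball was settled in \cite{AY,KL,Sr,Zh}. Erbe and Tang \cite{ET} imposed a condition on the quotient of $\int_0^uf$ by $f$, which covers $u^p+u^q$ for $d\ge6$. For exact multiplicity with particular nonlinearities, or under conditions such as the monotonicity of $uf'/f$, see \cite{JL,OS,Ta}.
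\item For $d\ge4$, the exponent $p_d$ cannot be increased in any of the three theorems. Indeed, if $p$ is slightly larger than $\frac{d+2}{d-2}$, then both $\lambda(1+u)^p$ and $\lambda u+u^p$ admit infinitely many positive solutions in a ball for suitable $\lambda>0$; see \cite{JL} and \cite{GW}.
\item For $d=3$, the exponent $p_3$ cannot be replaced by $5$: if $1<p<3$ and $\lambda$ is large, then $\lambda u^p+u^5$ admits at least two positive solutions in a ball \cite{AP}. Hence $\mu_3$ cannot be replaced by $\mu_2$ in the second claim of Theorem \ref{morse}. We do not claim that $p_3$ is optimal.
\end{enumerate}
\end{remark}

These theorems do not cover \eqref{sf} with $\omega>0$. The next one shows that, at least for $d\ge7$, no such extension is possible.

\begin{theorem}\label{inf}
Let $d\ge7$ and $q:=\frac{d+2}{d-2}$. Let $g\in\mathcal F_q$ satisfy $g(u)=u^q$ for $u\ge1$ and $g(u)=Ku^q$ for $u\le\tau_0$, where $K>1$ and $0<\tau_0<1$. Then there are $\omega_0,b_0>0$ with the following property. For every $0<\omega<\omega_0$, the equation \eqref{sf} has infinitely many positive radial solutions in $H^1(\mathbb R^d)$, and infinitely many in every ball of radius $b\ge b_0$.
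\end{theorem}

If $g(u)/u^q$ is chosen close to $1$ in $C^2$, then $g$ is convex and satisfies \eqref{growth}.

The tools behind Theorem \ref{morse} are classical: Wronskians with $u$ and $x\cdot\nabla u$ as in \cite{Kw}, and the Pohozaev function and the flux as in \cite{ET}. We apply them to the quotient $\phi/(x\cdot\nabla u)$, where $L\phi=0$. At an extremum of this quotient between two zeros of $\phi$, the growth condition forces $-ru'/u\ge4/(p-1)$, while the positivity of $f$ alone forces $-ru'/u<m_d$.

Theorem \ref{morse} is proved in Section \ref{s:osc}, Theorems \ref{unique} and \ref{two} in Section \ref{s:uni}, and Theorem \ref{inf} in Section \ref{s:inf}.

\section{Preliminaries}\label{s:pre}

Until the end of Section \ref{s:uni}, we assume $f\in\mathcal F_p$ with $1<p\le\frac{d+2}{d-2}$. The following objects and identities will be used throughout.

\begin{enumerate}
\item For $\alpha>0$, let $u=u(r;\alpha)$ solve
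\begin{equation}\label{ode}
u''+\frac{d-1}ru'+f(u)=0,
\end{equation}
with $(u,u')(0)=(\alpha,0)$ if $a=0$, and $(u,u')(a)=(0,\alpha)$ if $a>0$. Let $R(\alpha)\in(a,\infty]$ be its first zero after $a$, with $R(\alpha)=\infty$ if there is none. The positive radial solutions to \eqref{dp} correspond to the roots of $R(\alpha)=b$.

\item We put
\[
U:=-ru',\qquad J:=-r^{d-1}u',\qquad X:=-\frac{ru'}u,
\]
and abbreviate $f(u),f'(u)$ to $f,f'$. Then
\begin{equation}\label{JX}
J'=r^{d-1}f,\qquad rX'=X(X-d+2)+r^2\frac fu .
\end{equation}
If $R(\alpha)=b$, then $J$ is strictly increasing on $[a,b]$. So $u$ has a unique critical point $c\in[a,b)$, with $c=0$ in a ball, and $U,J>0$ on $(c,b]$. Moreover,
\begin{equation}\label{Xinc}
X(s)\ge d-2\quad\Longrightarrow\quad X\mbox{ is increasing on }[s,b).
\end{equation}

\item Let $\phi$ be the radial solution to $L\phi=0$ with $(\phi,\phi')(0)=(1,0)$ if $a=0$, and $(\phi,\phi')(a)=(0,1)$ if $a>0$. The map $R\colon(0,\infty)\to(a,\infty]$ is continuous, and it is $C^1$ where it is finite. If $R(\alpha)=b$, then $\phi\in C^1([a,b])$ and
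\begin{equation}\label{Rprime}
\phi(b)=-u'(b)R'(\alpha);
\end{equation}
see Appendix \ref{app}. By Sturm's oscillation theorem, the number of zeros of $\phi$ in $(a,b]$ equals the number of $j$ with $\mu_j(u)\le0$.

\item We have $LU=-2f$ and $Lu=f-uf'$. Hence the Wronskians
\[
Q:=r^{d-1}(\phi U'-\phi'U),\qquad M:=r^{d-1}(\phi u'-\phi'u)
\]
satisfy
\begin{equation}\label{QM}
Q'=2r^{d-1}f\phi,\qquad M'=r^{d-1}(uf'-f)\phi,\qquad
\Big(\frac\phi U\Big)'=-\frac Q{r^{d-1}U^2},
\end{equation}
with $Q(a)=a^du'(a)\ge0$ and $M(a)=0$.

\item We put $k:=pf-uf'\ge0$, and
\begin{equation}\label{P}
S:=\frac{p-1}2Q-M,\qquad
P:=\frac{p+1}2r^du'^2+d\,r^{d-1}uu'+r^duf.
\end{equation}
By \eqref{ode} and \eqref{QM},
\begin{equation}\label{SP}
S'=r^{d-1}k\phi,\qquad
P'=r^{d-1}kU+\Big\{d-\frac{(d-2)(p+1)}2\Big\}r^{d-1}u'^2 .
\end{equation}
The constant in braces is nonnegative, and it vanishes for $p=\frac{d+2}{d-2}$.
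\end{enumerate}

\section{Oscillation estimates for linearized operators}\label{s:osc}

Theorems \ref{morse}--\ref{two} all rest on the next proposition.

\begin{proposition}\label{key}
Let $u$ be a positive radial solution to \eqref{dp}.
\begin{enumerate}
\item If $f\in\mathcal F_{p_d}$, then $\phi$ has at most one zero in $(a,b]$.
\item If $d=3$ and $f\in\mathcal F_5$, then $\phi$ has at most two zeros in $(a,b]$.
\end{enumerate}
\end{proposition}

\subsection{Basic estimates}

\begin{lemma}\label{lower}
All zeros of $\phi$ in $(a,b]$ lie in $(c,b]$. If $r_1\in(c,b)$ is a critical point of $\phi/U$, then
\[
X(r_1)\ge\frac4{p-1}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lower}]
If $\phi$ has no zero in $(a,b]$, then $Q>0$ there by \eqref{QM}, and there is nothing to prove. Otherwise, let $z$ be its first zero. Then $Q>0$ on $(a,z]$. Since $Q(z)=-z^{d-1}\phi'(z)U(z)$ and $\phi'(z)<0$, we have $U(z)>0$, that is, $z>c$. In particular, \eqref{P} and \eqref{SP} give
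\begin{equation}\label{start}
S(c)\ge S(a)\ge0,\qquad P(c)=c^du(c)f(u(c))\ge0.
\end{equation}

Let $r_0\in(z,r_1]$ be the first zero of $Q$ after $a$. The quotient $\phi/U$ is strictly decreasing on $(c,r_0]$. Therefore $\kappa:=-\phi(r_0)/U(r_0)$ is positive, and
\[
\phi+\kappa U\ge0\ \mbox{ on }[c,r_0],\qquad
\phi+\kappa U=(\phi+\kappa U)'=0\ \mbox{ at }r_0.
\]
By \eqref{SP},
\[
(S+\kappa P)'\ge r^{d-1}k\,(\phi+\kappa U)\ge0\quad\mbox{on }(c,r_0).
\]
Together with \eqref{start}, this gives $(S+\kappa P)(r_0)\ge0$.

We now evaluate this quantity. Since $U'=(d-2)u'+rf$, at $r=r_0$ we have
\[
S=-M=\kappa r^{d-1}(Uu'-U'u)
=-\kappa\big\{r^du'^2+(d-2)r^{d-1}uu'+r^duf\big\}.
\]
The terms containing $f$ cancel in $S+\kappa P$, and at $r=r_0$ we obtain
\[
0\le\frac{p-1}2r^du'^2+2r^{d-1}uu'=r^{d-2}u^2X\Big(\frac{p-1}2X-2\Big).
\]
Thus $X(r_0)\ge\frac4{p-1}\ge d-2$. By \eqref{Xinc}, $X(r_1)\ge X(r_0)$.
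\end{proof}

The second lemma uses only the positivity of $f$.

\begin{lemma}\label{upper}
Let $z<z'$ be consecutive zeros of $\phi$ in $(c,b]$, and let $r_1$ be a maximum point of $|\phi|/U$ on $[z,z']$. Then
\begin{equation}\label{up}
X(r_1)<m_d,\qquad J(r_1)>\sqrt{d-1}\,J(z).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{upper}]
Let $\eta$ be the multiple of $\phi/U$ with $\eta(r_1)=1$. Then $0\le\eta\le1$ on $[z,z']$ and $\eta'(r_1)=0$. Since $U=r^{2-d}J$, it follows from \eqref{JX} and \eqref{QM} that
\[
(r^{3-d}J^2\eta')'=-r^{2-d}(J^2)'\eta .
\]
Put $\psi:=(d-2)\eta-r\eta'$. Then we have
\begin{equation}\label{sys}
(J^2\psi)'=(d-1)(J^2)'\eta,\qquad (r^{2-d}\eta)'=\frac{\psi\,u'}J .
\end{equation}
As $\eta\le1$ and $J$ is increasing, the function $J^2(d-1-\psi)$ is nondecreasing on $[z,z']$. Its value at $r_1$ is $J(r_1)^2$. Its value at $z$ exceeds $(d-1)J(z)^2$, because $\psi(z)=-z\eta'(z)<0$. This proves the second inequality in \eqref{up}.

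For $r_1\le r\le z'$, put $x(r):=J(r_1)/J(r)\in(0,1]$. The same monotonicity gives $\psi\le d-1-x^2$. Integrating the second identity in \eqref{sys} over $[r_1,z']$, we obtain
\[
r_1^{2-d}=\int_{r_1}^{z'}\frac{\psi\,|u'|}J\,dr
\le\frac1{J(r_1)}\int_{r_1}^{z'}x(d-1-x^2)\,|u'|\,dr
<\frac{m_d\,u(r_1)}{J(r_1)} .
\]
The last inequality is strict because $x(r)$ is strictly decreasing. Since $X=r^{2-d}J/u$, this is the first inequality in \eqref{up}.
\end{proof}

\subsection{Proofs of Proposition \ref{key} and Theorem \ref{morse}}

\begin{proof}[Proof of Proposition \ref{key}]
Let $p=p_d$, and suppose that $\phi$ has two consecutive zeros in $(a,b]$. At the point $r_1$ of Lemma \ref{upper}, the two lemmas give
\[
m_d=\frac4{p_d-1}\le X(r_1)<m_d,
\]
which is absurd. This proves the first claim.

Next, let $d=3$ and $p=5$, and suppose that $\phi$ has three consecutive zeros $z_1<z_2<z_3$. There is a critical point of $\phi/U$ in $(z_1,z_2)$. By Lemma \ref{lower} and \eqref{Xinc}, $X\ge1$ on $[z_2,b)$, so that $ru$ is nonincreasing there. Applying Lemma \ref{upper} on $[z_2,z_3]$, we obtain
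\[
m_3>X(r_1)=\frac{J(r_1)}{r_1u(r_1)}>\frac{\sqrt2\,J(z_2)}{z_2u(z_2)}=\sqrt2\,X(z_2)\ge\sqrt2 .
\]
This contradicts $m_3^2=32/27$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{morse}]
The two numbered claims follow from Proposition \ref{key} and Sturm's theorem. Let $\Omega$ be a ball. On spherical harmonics of degree at least one, $L$ is bounded below by the radial operator $L_1:=L+(d-1)r^{-2}$. Let $\mu$ be the first eigenvalue of $L_1$, with eigenfunction $\chi>0$. Since $L_1u'=0$, Green's formula gives
\[
\mu\int_0^b\chi\,(-u')\,r^{d-1}\,dr=b^{d-1}\chi'(b)u'(b)>0 .
\]
Hence $\mu>0$, and every eigenfunction of $L$ with a nonpositive eigenvalue is radial.
\end{proof}

\section{Uniqueness and exact multiplicity}\label{s:uni}

In this section $f\in\mathcal F_{p_d}$. We call a root $\alpha$ of $R(\alpha)=b$ \emph{semistable} if the corresponding $\phi$ is positive on $(a,b)$, or equivalently, if $\mu_1(u)\ge0$.

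\subsection{Comparison of solutions}

\begin{lemma}\label{shoot}
Let $\alpha_1<\alpha_2$ be roots of $R(\alpha)=b$. If $\alpha_1$ is not semistable, then there is a semistable root in $(\alpha_1,\alpha_2]$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{shoot}]
By Proposition \ref{key} and \eqref{Rprime}, a root is semistable if and only if $R'\ge0$ there. Thus $R'(\alpha_1)<0$. At the first root to the right of $\alpha_1$, we then have $R'\ge0$.
\end{proof}

\begin{lemma}\label{mp}
Let $u$ correspond to a semistable root. Let $\chi\in C^1([a,b])\cap C^2((a,b))$ vanish on $\partial\Omega$, and assume that $L\chi>0$ at all points of $(a,b)$ where $\chi<0$. Then $\chi\ge0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{mp}]
Suppose that $(s,s')$ is a component of $\{r\in(a,b)\colon\chi(r)<0\}$. The function $r^{d-1}(\chi\phi'-\chi'\phi)$ is nonnegative at $s$ and nonpositive at $s'$. However, its derivative $r^{d-1}\phi L\chi$ is positive on $(s,s')$.
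\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Since $L(-u)=uf'-f>0$, Lemma \ref{mp} shows that no root is semistable. Hence $\mu_1(u)<0$, and by Lemma \ref{shoot} there is at most one root. The remaining assertions follow from Theorem \ref{morse}.
\end{proof}

\begin{lemma}\label{least}
Assume \eqref{conv}. Then a semistable root is the smallest root.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{least}]
Let $u$ correspond to a semistable root, and let $\tilde u$ be any positive radial solution. Put
\[
w:=\frac{\tilde u}u,\qquad \ell(w):=\int_1^w\tau^{-\theta}\,d\tau,\qquad \chi:=u\,\ell(w).
\]
The function $w$ extends to a positive continuous function on $[a,b]$. So $\chi$ vanishes on $\partial\Omega$, and $\chi'=u'\{\ell(w)-w\ell'(w)\}+\tilde u'\ell'(w)$ is continuous on $[a,b]$.

Let $h(u):=f(u)/u$ and $H(u):=uh'(u)$. From $-\operatorname{div}(u^2\nabla w)=u^2w\{h(wu)-h(u)\}$, we obtain
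\[
\frac{L\chi}u=w^{1-\theta}\{h(wu)-h(u)\}-H(u)\ell(w)+\theta w^{-1-\theta}w'^2 .
\]
Condition \eqref{conv} says that $u^{1-\theta}H(u)$ is strictly increasing. Hence, for $w\ne1$,
\[
h(wu)-h(u)=\int_1^wH(\tau u)\,\frac{d\tau}\tau
>H(u)\int_1^w\tau^{\theta-2}\,d\tau=w^{\theta-1}H(u)\ell(w).
\]
Thus $L\chi>0$ wherever $\chi\neq0$. Lemma \ref{mp} gives $\tilde u\ge u$, and the claim follows.
\end{proof}

\subsection{Behavior of the first zero}

\begin{lemma}\label{ends}
Let $a=0$, and assume that $h(u)=f(u)/u$ tends to infinity as $u\to0$ and as $u\to\infty$. Then $R$ is finite, and $R(\alpha)\to0$ as $\alpha\to0$ and as $\alpha\to\infty$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{ends}]
If $u>0$ in a ball or an annulus $D$, then testing the equation with the first Dirichlet eigenfunction of $D$ gives
\begin{equation}\label{eig}
\inf_Dh(u)\le\lambda_1(D).
\end{equation}
Since $u\le\alpha$, this shows that $R$ is finite and that $R(\alpha)\to0$ as $\alpha\to0$.

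Suppose that $R(\alpha)>2\rho>0$ along a sequence $\alpha\to\infty$. Below, $c_0$ and $C$ are positive constants independent of $\alpha$ and of $\delta\in(0,\rho]$. By \eqref{eig} on $\{|x|<\delta\}$, $u(\delta)$ stays bounded for each fixed $\delta$. By \eqref{eig} on $\{\rho<|x|<2\rho\}$, $u(\rho)$ stays away from zero. Since $u(\rho)\ge J(\rho)\int_\rho^{2\rho}r^{1-d}\,dr$, we have $J\le C$ on $(0,\rho]$. Integrating this bound, we get
\[
v:=r^{d-2}u\le C\quad\mbox{on }(0,\rho].
\]

Take $p=\frac{d+2}{d-2}$ in \eqref{P}. Then $P\ge0$ by \eqref{SP}, and
\[
r\frac d{dr}\log\big(Jr^{-d}u^{-\frac d{d-2}}\big)=\frac P{r^{d-2}u^2X}\ge0 .
\]
This means that $u^{-2/(d-2)}$ is a convex function of $r^2$. Comparing it with its tangent line, we find
\[
\frac{rv'}v=d-2-X\le(d-2)\Big(\frac u\alpha\Big)^{\frac2{d-2}} .
\]
For fixed $\delta$, the right-hand side tends to zero uniformly on $[\delta,\rho]$. Hence $v\ge c_0$ and $J=Xv\ge c_0$ on $[\delta,\rho]$, once $\alpha$ is large depending on $\delta$. In particular, $u(\delta)\ge c_0\delta^{2-d}$.

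Now put $\gamma:=\frac{2d-2}{d-2}$, so that $(J^2)'=2f(u)(v/u)^\gamma|u'|$. Integrating over $[\delta,\rho]$ and over $[0,\delta]$, we obtain for all small $\delta$
\[
2c_0^\gamma\int_C^{c_0\delta^{2-d}}f(\tau)\tau^{-\gamma}\,d\tau\le C^2,
\qquad
c_0^2\le2C^\gamma\int_{c_0\delta^{2-d}}^\infty f(\tau)\tau^{-\gamma}\,d\tau .
\]
The first inequality shows that $f(\tau)\tau^{-\gamma}$ is integrable at infinity. The second then fails as $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{two}}

\begin{proof}[Proof of Theorem \ref{two}]
Suppose that $\alpha_1<\alpha_2<\alpha_3$ are roots of $R(\alpha)=b$. By Lemma \ref{shoot}, there is a semistable root in $[\alpha_2,\alpha_3]$. This contradicts Lemma \ref{least} and proves the first claim.

By scaling, the solutions in the second claim correspond to the roots of $R(\alpha)=b\sqrt\lambda$. By Lemma \ref{ends}, $R$ has a maximum, which we write as $b\sqrt{\lambda_*}$. Every smaller positive value is attained at least twice, and hence exactly twice by the first claim. At a maximum point $R'=0$, so it is a semistable root for the ball of radius $b\sqrt{\lambda_*}$. By Lemma \ref{least}, it is unique.
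\end{proof}

\section{Infinitely many solutions at positive frequencies}\label{s:inf}

For $d\ge7$, a positive frequency makes a solution with large $u(0)$ pass through many Aubin--Talenti bubbles. Such towers are known for the prescribed scalar curvature equation \cite{CL}. We show that the number of bubbles separates infinitely many components of the set of initial values whose solutions change sign.

\begin{proof}[Proof of Theorem \ref{inf}]
Extend $g$ to an odd function, and put $f(u):=g(u)-\omega u$, $F(u):=\int_0^uf$ and $n:=\frac{d-2}2$. Let $\omega$ be small; in particular $\omega\le\tau_0^{q-1}/2$. Then $f(u)\ge u^q/2$ for $u\ge\tau_0$, and $f$ has a single positive zero. We use $u,R,U,J,X,P$ from Section \ref{s:pre}, with $a=0$ and $p=q$. The formulas \eqref{P} and \eqref{SP} read
\begin{equation}\label{P5}
P=y^2\Big(\frac d{2n}X^2-dX+r^2\frac fu\Big),\qquad
P'=r^{d-1}U\{qg-ug'-(q-1)\omega u\},
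\end{equation}
where $y:=r^nu$. With $t=\log r$ and dots denoting $t$-derivatives, we have $\dot y=(n-X)y$ and $\ddot y=(n^2-r^2f/u)y$.

\medskip
\noindent{\bf Step 1.} Let $\mathcal N:=\{\alpha>0\colon R(\alpha)<\infty\}$. The energy $u'^2/2+F(u)$ is nonincreasing in $r$. For $\alpha\in\mathcal N$ it is therefore positive on $[0,R]$. Since $F(u)<0$ whenever $u>0$ and $f(u)\le0$, it follows that $u'<0$ on $(0,R]$. Moreover, $\mathcal N$ is open and $\inf\mathcal N>0$.

As $\alpha$ approaches the left endpoint of a component of $\mathcal N$, we have $R(\alpha)\to\infty$. The solution at this endpoint is positive and nonincreasing, with nonnegative energy. Its limit $l$ at infinity satisfies $f(l)=0$ and $F(l)\ge0$, so $l=0$. As $f'(0)<0$, this solution decays exponentially and belongs to $H^1(\mathbb R^d)$. Thus both assertions of the theorem will follow once we find infinitely many components of $\mathcal N$ that contain a point with $R\le b_0$.

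\medskip
\noindent{\bf Step 2.} We show that, for small $\omega$, all critical points of $y$ are nondegenerate until $u$ reaches $\tau_0$, and on the whole of $(0,R)$ if $\alpha\in\mathcal N$. Constants in this step do not depend on $\alpha$ or $\omega$.

At a degenerate critical point, $X=n$ and $r^2f/u=n^2$. So $Ky^{q-1}\ge n^2$, and by \eqref{P5}
\begin{equation}\label{deg}
P=-ny^2\le-c_0<0.
\end{equation}
As long as $u\ge\tau_0$, $u$ decreases and $J\ge r^du^q/(2d)$. Integration gives $r^2u^{q-1}\le4d/(q-1)$, so that $y\le C$ and $r\le C$. In this region, \eqref{P5} and an integration by parts yield
\begin{equation}\label{Plow}
P\ge-\frac{d(q-1)}2\,\omega\int_0^rs^{d-1}u^2\,ds\ge-C\omega .
\end{equation}
This excludes \eqref{deg} if $\omega$ is small. If $\alpha\in\mathcal N$, then in the region $0\le u\le\tau_0$ the function $P$ decreases to $P(R)>0$, which again excludes \eqref{deg}.

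Consequently, the number $N(\alpha)$ of local maxima of $y$ in $(0,R)$ is finite and constant on each component of $\mathcal N$.

\medskip
\noindent{\bf Step 3.} For $\alpha>1$, let $r_1$ be the first radius where $u=1$, and let $N_1(\alpha)$ be the number of local maxima of $y$ in $(0,r_1)$. We show that $N_1(\alpha)\to\infty$ as $\alpha\to\infty$, for fixed small $\omega$. Constants in this step may depend on $\omega$.

We may replace $g$ by $u^q$, since this does not change $u$ on $[0,r_1]$. Then
\[
E:=\dot y^2-(n^2+\omega e^{2t})y^2+\frac2{q+1}y^{q+1}
\]
satisfies $\dot E=-2\omega e^{2t}y^2$ and $E(-\infty)=0$. Hence $E<0$ and $y>0$. For $t\le0$, it follows that $y\le C$ and $|E|\le Ce^{2t}$. After a local minimum of $u$ the energy of Step 1 is negative, which forces $u<1$. So $u$ never returns to $1$ after $r_1$. At a local maximum of $y$, we have $y^{q-1}\ge n^2$, so that $u=e^{-nt}y>1$ there if $t\le0$. It therefore suffices to find, for each $j$, local maxima $t_1<\dots<t_j$ that tend to $-\infty$ as $\alpha\to\infty$.

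Let $y_0$ be the positive even homoclinic solution to $\ddot y=n^2y-y^q$. The rescaled function $\alpha^{-1}u(\alpha^{-1/n}\,\cdot)$ converges locally to the Aubin--Talenti function, which corresponds to a translate of $y_0$. This gives $t_1$. Suppose that $t_j\to-\infty$ has been found. Since $E(t_j)\to0$, we have $y(t_j+\cdot)\to y_0$ in $C^1_{\rm loc}$.

As $d\ge7$, we can fix $2<\beta<n$. Define $\varepsilon>0$ by $\varepsilon^{q-1}=n^2-\beta^2$. There is $s_1=t_j+O(1)$ with $s_1>t_j$, $y(s_1)=\varepsilon$, $\dot y(s_1)<0$ and $E(s_1)\le-c_0e^{2t_j}$. Therefore
\[
(n^2+\omega)y^2\ge-E\ge c_0e^{2t_j}\quad\mbox{on }[s_1,0].
\]
Let $(s_1,s_2)$ be the maximal subinterval of $(s_1,0)$ starting at $s_1$ on which $y<\varepsilon$. There $\ddot y\ge\beta^2y$, so at its midpoint $y\le\varepsilon/\cosh(\beta(s_2-s_1)/2)$. The two bounds give
\[
s_2\le\Big(1-\frac2\beta\Big)t_j+C\to-\infty .
\]
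Hence $y(s_2)=\varepsilon$, $\dot y(s_2)\ge0$ and $E(s_2)\to0$. So $y(s_2+\cdot)$ converges to a translate of $y_0$ that attains its maximum at a positive time. This gives $t_{j+1}=s_2+O(1)$ and completes the induction.

\medskip
\noindent{\bf Step 4.} For $j>N_1(2)$, put $\alpha_j:=\inf\{\alpha>2\colon N_1(\alpha)\ge j\}$. By Step 2, the critical points of $y$ in $(0,r_1]$ are nondegenerate and move continuously with $\alpha$. So, at $\alpha=\alpha_j$, the $j$-th local maximum lies exactly at $r_1$.

At this point, $u=1$, $u'=-n/r_1$ and $n\le r_1\le C$. By \eqref{P5} and \eqref{Plow},
\[
-C\omega\le P(r_1)=r_1^{2n}\Big\{(1-\omega)r_1^2-\frac{dn}2\Big\}\le0 .
\]
Thus $r_1\to r_*:=\sqrt{dn/2}$ as $\omega\to0$, uniformly in $j$.

Let $u_*$ solve \eqref{ode} with $\omega=0$, $u_*(r_*)=1$ and $u_*'(r_*)=-n/r_*$, so that $P(r_*)=0$. We claim that $u_*$ has a zero after $r_*$. Otherwise it decreases to $0$. Since $K>1$, the function $qg-ug'\ge0$ does not vanish identically on $(\tau_0,1)$. Hence $P$ is a positive constant once $u_*\le\tau_0$. In that region,
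\[
\ddot y=n^2y-Ky^q,\qquad P=\frac d{2n}\Big(\dot y^2-n^2y^2+\frac{2K}{q+1}y^{q+1}\Big).
\]
Every orbit of this equation with $P>0$ reaches $y=0$, which is a contradiction.

Let $b_0-1$ be the first zero of $u_*$ after $r_*$; it is simple. By continuous dependence, there is $\omega_0>0$ such that $R(\alpha_j)\le b_0$ for all $0<\omega<\omega_0$ and all $j>N_1(2)$. Since $N(\alpha_j)\ge j$, Step 2 shows that the points $\alpha_j$ lie in infinitely many components of $\mathcal N$. By Step 1, the theorem follows.
\end{proof}

\appendix

\section{Dependence on the shooting parameter}\label{app}

The properties of $R$ listed in Section \ref{s:pre} are standard for $f\in C^1([0,\infty))$. For general $f\in\mathcal F_p$, only the zeros of $u$ need attention. They are simple, since $J$ is strictly increasing. Near a zero, take $\tau=u$ as the independent variable. Then $r$ and $\sigma:=u'$ solve
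\[
\frac{dr}{d\tau}=\frac1\sigma,\qquad\frac{d\sigma}{d\tau}=-\frac{d-1}r-\frac{f(\tau)}\sigma .
\]
The right-hand sides are continuous in $\tau\ge0$ and smooth in $(r,\sigma)$. So the solution exists, is unique, and is $C^1$ in the data up to $\tau=0$. In particular, $\{R<\infty\}$ is open and $R$ is $C^1$ there. At a point where $R=\infty$, continuity follows from continuous dependence on compact intervals.

By the chain rule,
\[
\partial_\alpha u=-u'\,\partial_\alpha r,\qquad
\partial_\alpha u'=\partial_\alpha\sigma-u''\,\partial_\alpha r .
\]
Letting $\tau\to0$, we see that $\partial_\alpha u$ is $C^1$ up to the zeros of $u$ and has the same initial data as $\phi$. It solves $L\partial_\alpha u=0$, and the potential $f'(u(r))$ is integrable. Hence $\partial_\alpha u=\phi$, and \eqref{Rprime} follows.

\end{document}
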